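\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Sharp thresholds for blow-up in the Obukhov model]{Sharp thresholds for finite-time blow-up in the viscous Obukhov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek constructed finite-time blow-up for the viscous Obukhov shell model in the energy-supercritical range $\alpha>2$, using both a smooth force and super-exponentially separated frequencies. We determine when each ingredient can be dropped. Blow-up from smooth data with no force is possible exactly when $\alpha>3$. Blow-up of the classical model, with geometric frequencies and a smooth force, is also possible exactly when $\alpha>3$. The latter singularity is caused by the viscosity: the inviscid classical model stays regular under every smooth force.
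\end{abstract}

\maketitle

\section{Introduction}

We study singularity formation in the Obukhov model \cite{Ob} of the Navier--Stokes equations,
\begin{equation}\label{model}
X_k'=-\nu N_k^2X_k+N_{k-1}^\alpha X_{k-1}X_k-N_k^\alpha X_{k+1}^2+f_k,\qquad k\ge0,
\end{equation}
where $X_{-1}\equiv0$. The unknown $X_k$ stands for the $L^2$ norm of the velocity at frequency $N_k$. The parameter $\alpha\ge1$ measures intermittency, and flows in dimension $d$ correspond to $\alpha\le(d+2)/2$.

\subsection{Dyadic models and blow-up}

Tao \cite{Tao} proposed shell models as a first step toward blow-up for the PDE, and designed one that blows up with three-dimensional scaling. For the simpler models with two nearest-neighbor terms, the known results are as follows.

\begin{description}
\item[Katz--Pavlovi\'c model] With geometric frequencies there is unforced blow-up for $\alpha>3$ \cite{Ch}. See \cite{BMR,Zh} for regularity below that value and for super-exponential frequencies.
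\item[Classical Obukhov model, $N_k=\lambda^k$] Without force, the inviscid model is globally regular by Kiselev--Zlato\v s \cite{KZ}; the endpoint space was treated by Dai--Yang \cite{DY}. Looi \cite{Looi} has announced regularity for the unforced viscous model. Palasek \cite{Pal} conjectured that, for three-dimensional parameters, regularity persists under smooth forcing.
\item[Obukhov model with $N_k=N_0^{b^k}$] For each $\alpha>2$ and suitable $N_0,b>1$, Palasek \cite{Pal} obtained viscous blow-up with a smooth force. An argument of Looi, reported in \cite[\S1.3.2]{Pal}, shows that the force is needed when $\alpha<3$.
\end{description}

More recently, Cheskidov, Dai, and Palasek \cite{CDP} announced unforced blow-up near $\alpha=5/2$ for a different system, in which a small Katz--Pavlovi\'c term seeds each new mode. For \eqref{model} itself with $\nu>0$, we know of no earlier blow-up from smooth data that avoids either the force or the super-exponential frequencies.

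\subsection{Statement of the main theorems}

As in \cite{Pal}, let $\C^s$ be the space with norm $\sup_kN_k^s|X_k|$, and let $\C^\infty=\bigcap_s\C^s$. Data are always in $\C^\infty$ and forces in $C^\infty_t([0,\infty);\C^\infty)$. Picard iteration gives a unique maximal solution in $\bigcap_sC([0,T_*);\C^s)$, which continues as long as it is bounded in every $\C^s$. \emph{Blow-up} means $T_*<\infty$.

Our first result removes the force.

\begin{thm}[Unforced blow-up]\label{thmA}
Let $\nu>0$, $f=0$, and $N_k=N_0^{b^k}$ with any $N_0,b>1$.
\begin{enumerate}
\item If $2b+1<\alpha<2b+1+\frac1{2b-1}$, then some positive data in $\C^\infty$ lead to blow-up. The solution becomes unbounded in $\C^s$ for every $s>\alpha-2b$.
\item If $\alpha\le2b+1$, there is no blow-up.
\end{enumerate}
In particular, unforced blow-up occurs for some $b>1$ if and only if $\alpha>3$.
\end{thm}

The second keeps the force and returns to the classical frequencies.

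\begin{thm}[Blow-up with geometric frequencies]\label{thmB}
Let $\nu>0$ and $N_k=\lambda^k$, where $\lambda>1$ and $\lambda^{2\alpha-6}\ge10$. There is a smooth force for which the solution with zero data blows up. It stays bounded in the critical space $\C^{\alpha-2}$ and becomes unbounded in $\C^s$ for every $s>\alpha-2$.
\end{thm}

This covers every $\alpha>3$ once $\lambda$ is large, and $\lambda=2$ once $\alpha\ge5$. The third result shows that the range $\alpha>3$ is sharp, and that both the viscosity and the force are needed.

\begin{thm}[Regularity with geometric frequencies]\label{thmC}
Let $N_k=\lambda^k$ with any $\lambda>1$. There is no blow-up in any of the following cases:
\begin{enumerate}
\item $\nu>0$ and $\alpha\le3$;
\item $\nu=0$;
\item $\nu>0$ and $f=0$.
\end{enumerate}
\end{thm}

The values of $\alpha$ for which viscous blow-up occurs, for some choice of $N_0,b$ or of $\lambda$, are therefore exactly these:
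\[
\begin{array}{l|ll}
&\text{smooth force}&\text{no force}\\\hline
N_k=N_0^{b^k}&\alpha>2\ \ \text{(\cite{Pal})}&\alpha>3\ \ \text{(Theorem \ref{thmA})}\\
N_k=\lambda^k&\alpha>3\ \ \text{(Theorems \ref{thmB}, \ref{thmC})}&\text{none}\ \ \text{(Theorem \ref{thmC})}
\end{array}
\]

\begin{remark}
Parts (1) and (2) of Theorem \ref{thmC} prove the conjecture of \cite[footnote to Figure 1]{Pal} for the Obukhov model. We do not claim Theorem \ref{thmA}(2) or Theorem \ref{thmC}(3) as new. The former is Looi's argument, and the latter overlaps with the announcement \cite{Looi}, whose proof we have not seen. Both are proved below in a few lines.
\end{remark}

\begin{remark}
With the full Laplacian, $\alpha>3$ requires $d\ge5$. In the three-dimensional window $2<\alpha\le5/2$, the table shows that neither hypothesis of \cite{Pal} can be dropped. Replacing $(N_k,\alpha)$ by $(N_k^\gamma,\alpha/\gamma)$ gives the results for dissipation $(-\Delta)^\gamma$. At $\alpha=5/2$, both new blow-ups then occur precisely for $\gamma<5/6$.
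\end{remark}

\begin{remark}
For $\alpha\le4$, Theorem \ref{thmA} decides every $b>1$, since $2b+1+\frac1{2b-1}>4$. Moreover, given $s>1$ and $\alpha>3$, taking $b$ close to $(\alpha-1)/2$ produces unboundedness in $\C^s$.
\end{remark}

\subsection{Blow-up mechanism}

This subsection is heuristic. Mode $k+1$ grows when $N_k^\alpha X_k$ exceeds the threshold $\nu N_{k+1}^2$. In \cite{Pal} the viscosity is an obstacle, which the force switches off. We use it instead as an energy sink. For suitable frequencies and $\alpha>3$, it supports a singular steady state in which every mode sits slightly above its threshold.

\subsubsection{Unforced case} The steady state is very sensitive: a small excess in one mode produces a much larger excess two modes higher. A tiny perturbation of mode $n$ can thus hold the leading mode $K=n+\ell$ far above its threshold for a long time. This amplifies mode $K+1$ enough to repay all the dissipation it has suffered since the initial time.

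As in \cite{Pal}, we prescribe the state at the blow-up time and solve truncated systems backward. In place of a trapping region we use a weighted entropy, of Volterra's type, which decreases along the backward flow.

\subsubsection{Geometric case} Steady states with finitely many active modes form a path leading to the singular one. We traverse this path in finite time, but slowly compared with the high modes. We prescribe the leading mode and solve for the lower ones, as in the flatness method of control theory \cite{FLMR}. The leftover error is a smooth force.

\medskip
\textbf{Plan of the paper:} In \S\ref{s2} we rescale the model and prove Theorem \ref{thmA}(2). The two blow-ups are constructed in \S\ref{s3}, and Theorem \ref{thmC} is proved in \S\ref{s4}. Remaining questions are listed in \S\ref{s5}.

\section{Rescaling the shell model}\label{s2}

Put $x_k=N_k^\alpha X_k$, $\mu_k=\nu N_k^2$, and $\delta_k=(N_k/N_{k+1})^{2\alpha}$. Then
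\begin{equation}\label{x}
x_k'=(x_{k-1}-\mu_k)x_k-\delta_kx_{k+1}^2+N_k^\alpha f_k.
\end{equation}
We use two observations from \cite{KZ}. First, the tails $E_k=\sum_{l\ge k}X_l^2$ satisfy
\[
\tfrac12E_k'=x_{k-1}X_k^2-\sum_{l\ge k}\mu_lX_l^2+\sum_{l\ge k}f_lX_l.
\]
Suppose $T_*<\infty$. Taking $k=0$ shows that the energy is bounded and the total dissipation is finite. In particular, each $x_k$ is Lipschitz on $[0,T_*)$. If the $x_k$ were uniformly bounded above, Gr\"onwall's inequality for $E_k^{1/2}$ would bound $X$ in every $\C^s$. Hence
\begin{equation}\label{crit}
T_*<\infty\quad\Longrightarrow\quad\sup_k\sup_{t<T_*}x_k(t)=+\infty.
\end{equation}
Second, if $f=0$ and $x_k(t)>0$, then $x_k>0$ on $[0,t]$ and
\begin{equation}\label{sign}
x_k(t)\le x_k(0)\exp\Big(\int_0^tx_{k-1}-\mu_kt\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Suppose $T_*<\infty$. Since the total dissipation is finite, Cauchy--Schwarz gives $\int_0^{T_*}|x_{k-1}|=o(N_{k-1}^{\alpha-1})=o(\mu_k)$. By \eqref{sign}, $x_k(t)\le|x_k(0)|$ for all large $k$ and all $t\ge T_*/2$. This contradicts \eqref{crit}.
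\end{proof}

\section{Proof of the blow-up theorems}\label{s3}

\subsection{The steady state and the parameters}

Through \S\ref{s34} we take $f=0$ and $N_k=N_0^{b^k}$, and we set
\[
\eps=\alpha-2b-1\in\Big(0,\frac1{2b-1}\Big),\qquad q_k=\frac{\delta_k\mu_{k+2}^2}{\mu_k\mu_{k+1}}=N_k^{-2\eps(b-1)}.
\]
The downward recursion $z_{k-1}=1+q_kz_{k+1}^2/z_k$ preserves $[1,2]$ when $q_k\le1/4$. Starting it at higher and higher indices and passing to a subsequence gives a solution $(z_k)_{k\ge-1}$ with $z_k>1$ for all $k$ and $z_k\le2$ for large $k$. Then $\bar x_k=\mu_{k+1}z_k$ satisfies $\bar x_{k-1}=\mu_k+\delta_k\bar x_{k+1}^2/\bar x_k$. Define
\begin{gather*}
m_k=\bar x_{k-1}\asymp N_k^2,\qquad\theta_k=1-\mu_k/m_k\asymp N_k^{-2\eps(b-1)},\\
D_k=2^km_kN_k^{-2\alpha}\bar x_k^2\asymp2^kN_k^{-2\eps}.
\end{gather*}
Since $m_k\theta_k=\delta_k\bar x_{k+1}^2/\bar x_k$, we have $D_{k+1}=2\theta_kD_k$.

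We reverse time and set $y_k(s)=x_k(-s)/\bar x_k$ and $u_k=y_k-1$. A dot denotes $d/ds$. The system becomes
\begin{equation}\label{y}
\dot y_k=m_k\big[(1-\theta_k-y_{k-1})y_k+\theta_ky_{k+1}^2\big],\qquad y_{-1}=0.
\end{equation}
For positive solutions this is equivalent to
\begin{equation}\label{logy}
u_{k-1}=\theta_k\Big(\frac{y_{k+1}^2}{y_k}-1\Big)-\frac1{m_k}\frac d{ds}\log y_k.
\end{equation}

We fix the parameters in the following order. Since $\eps(2b-1)<1$, we may choose $\sigma$ with
\[
2+2\eps(b-1)^2<\sigma<2b-2\eps b(b-1).
\]
Let $\kappa>0$ be small in terms of $b$, and let $\gamma=\frac1{b+1}+\kappa<\frac12$. Let $\ell$ be an even integer, large in terms of all of these. Let $M$ be an even integer with $|\sigma M-2\eps\gamma b^\ell|\le\sigma$. Finally set
\[
\Gamma=\frac{\sigma(b+1)}{2(b-1)}b^M-\frac{2b}{b-1},\qquad c_k=N_k^{-\Gamma},\qquad\tau_n=N_n^{-\sigma}.
\]
For a large integer $L$, we solve \eqref{y} for $0\le k\le L$ with
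\[
y_{L+1}\equiv0,\qquad y_k(0)=1+c_k.
\]
The solution is positive. It exists for all $s\ge0$ because its energy grows at most exponentially. Call mode $k$ \emph{extinct} if $k>L$, or if
\[
y_k(s)\le e^{-m_k}\qquad\text{for all }s\in[\tau_{k-\ell-1},1].
\]
We will show by downward induction that all high modes are extinct.

\subsubsection*{Conventions} The index $n$ is at least a large $n_0$, and all estimates are uniform in $L$. We write
\[
K=n+\ell,\qquad d=N_K^{-2\eps}.
\]
The notation $P\lesssim Q$ means $P\le N_n^{o(1)}Q$, so factors such as $C^n$ and $\log N_K$ are harmless. The notation $P\ll Q$ means $P\le N_n^{-c}Q$ for some $c>0$. We write $P\approx d^a$ if $\log P/\log d=a+O(b^{-\ell})$ for large $n$, with a constant independent of $\ell$. Such errors are negligible compared with $\kappa$. The choice of $\sigma$ says that
\begin{equation}\label{scales}
m_n\tau_n\ll1,\qquad m_n\tau_n\theta_n/\theta_{n+1}\ll1\ll m_{n+1}\theta_{n+1}\tau_n.
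\end{equation}

For $0\le r\le n$ we have $c_{n-r}\prod_{i=n-r+1}^n(m_i\tau_n)=N_n^{-F(r)+o(1)}$, uniformly in $r$, where
\[
F(r)=\frac{\sigma(b+1)}{2(b-1)}b^{M-r}+\sigma r-\frac{2b}{b-1}.
\]
This function is convex and $F(M\pm1)>F(M)=2\eps\gamma b^\ell+O(1)$. So the term $r=M$ exceeds all the others by a power of $N_n$. Put
\[
\eta_n=c_{n-M}\prod_{i=n-M+1}^n(m_i\tau_n),\qquad\V_n=\frac{D_{n+1}}{\theta_{n+1}}\eta_n^2\tau_n.
\]
Then, for bounded $i$,
\begin{equation}\label{sizes}
\eta_n\approx d^\gamma,\quad\V_n\approx d^{2\gamma},\quad\V_{n+1}\approx d^{2b\gamma},\quad D_{K+i}\approx d^{b^i},\quad\theta_{K+i}\approx d^{(b-1)b^i}.
\end{equation}

\subsection{The entropy estimate}

Let $\phi(y)=\frac12(y^2-1)-\log y$. We will use the elementary bounds
\begin{equation}\label{phi}
\log y\le|y-1|\le\sqrt{2\phi(y)},\qquad-\log y\le\sqrt{2\phi(y)}+\phi(y).
\end{equation}

\begin{lem}\label{entropy}
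Suppose $K\le L$ and that all modes $k\ge K+2$ are extinct. Then on $[0,\tau_n]$ we have $|u_k|\le3$ for $k\le n$, and
\begin{align}
u_n(s)&=\eta_n\big((s/\tau_n)^M/M!+o(1)\big),\label{signal}\\
\phi(y_k)&\lesssim m_k\V_n/D_k&&(n<k\le\min\{K+1,L\}),\label{sup}\\
\int_0^{\tau_n}u_k^2\Big(1+\frac{y_{k+1}^2}{y_k}\Big)&\lesssim\V_n/D_{k+1}&&(n<k\le\min\{K,L-1\}).\label{diss}
\end{align}
\end{lem}

\begin{proof}
Put $c_{-1}=-1$. For $-1\le k\le n$ define
\[
\xi_k=\max_{-1\le j\le k}|c_j|\prod_{i=j+1}^k(m_i\tau_n),\qquad P_k(s)=\sum_{j=-1}^k\frac{c_j}{(k-j)!}\prod_{i=j+1}^k(-m_is).
\]
Then $m_k\tau_n\xi_{k-1}\le\xi_k\le\xi_{k-1}\le1$ and $|P_k|\le e\,\xi_k$ on $[0,\tau_n]$. Also $P_{-1}=u_{-1}$, $P_k(0)=u_k(0)$, and $\dot P_k=-m_kP_{k-1}$. When $k=n$, the term $j=-1$ is at most $N_n^{-(\sigma-2)n}$. Hence $\xi_n=\eta_n$, and $P_n$ has the form \eqref{signal} because $M$ is even.

We work on the largest interval $[0,s_*]\subset[0,\tau_n]$ on which $|u_k|\le3\xi_k$ for all $k\le n$.

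\emph{The modes above $n$.} For $s\in(\tau_{j+1},\tau_j]$ with $j\ge n$, set $k_*(s)=\min\{j+\ell+1,L\}$. By hypothesis $y_{k_*+1}(s)\le1$. Define
\[
V(s)=\sum_{k=n+1}^{k_*(s)}\frac{D_k}{m_k}\phi(y_k(s)).
\]
It has finitely many jumps, all downward. Between them,
\[
\dot V=\sum_kD_k(y_k^2-1)\Big[-u_{k-1}+\theta_k\Big(\frac{y_{k+1}^2}{y_k}-1\Big)\Big].
\]
We combine the second term at index $k$ with the first at index $k+1$, using $D_{k+1}=2\theta_kD_k$ and the identity
\[
(y_k^2-1)\Big(\frac{y_{k+1}^2}{y_k}-1\Big)-2(y_{k+1}^2-1)u_k=-u_k^2\Big(1+\frac{y_{k+1}^2}{y_k}\Big).
\]
Two boundary terms remain. The top one is at most $D_{k_*}\theta_{k_*}\le D_{K+1}\ll\V_n$, because $y_{k_*+1}\le1$. Since $|u_n|\le3\eta_n\le\theta_{n+1}/4$, the bottom one satisfies
\[
-D_{n+1}(y_{n+1}^2-1)u_n\le\tfrac14D_{n+2}u_{n+1}^2+4D_{n+1}\theta_{n+1}^{-1}u_n^2.
\]
Therefore
\[
\dot V+\frac14\sum_{k=n+1}^{k_*-1}D_{k+1}u_k^2\Big(1+\frac{y_{k+1}^2}{y_k}\Big)\le\frac{36\V_n}{\tau_n}+\V_n.
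\]
Moreover $V(0)\lesssim c_{n+1}^2\le\V_n$, since $\Gamma$ is exponentially large in $M$. This proves \eqref{sup} and \eqref{diss} up to time $s_*$.

\emph{The modes up to $n$.} By \eqref{y},
\[
\frac d{ds}(u_k-P_k)=-m_k(u_{k-1}-P_{k-1})+m_k\big[-u_{k-1}u_k+\theta_k(2u_{k+1}+u_{k+1}^2-u_k)\big].
\]
Let $r_k=\sup_{[0,s_*]}|u_k-P_k|/\xi_k$. For $k<n$ the bracket is $O(\xi_k)$, so $r_k\le r_{k-1}+Cm_k\tau_n$. For $k=n$ we also use \eqref{diss}, which gives
\[
\int_0^{s_*}(|u_{n+1}|+u_{n+1}^2)\lesssim\eta_n\tau_n/\theta_{n+1}.
\]
By \eqref{scales}, $r_k\ll1$ for every $k\le n$. Since $e<3$, we conclude that $s_*=\tau_n$ and that \eqref{signal} holds.
\end{proof}

\subsection{Amplification of the leading mode}

In this subsection we assume that $K+1\le L$ and that all modes $k\ge K+2$ are extinct. Lemma \ref{entropy} then applies at both $n$ and $n+1$. Set
\[
I=[\tau_{n+1},\tau_n],\qquad p=u_{K-2},\qquad\omega=\frac{b-1}{b(b+1)}.
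\]
We first carry the signal \eqref{signal} up to mode $K-2$.

\begin{lem}\label{transmit}
There is a quantity $Q\approx d^{\omega+\kappa}$ such that $\int_Ip\,\one_{\{y_{K-1}\ge1/2\}}\ge Q$.
\end{lem}

\begin{proof}
Let $\pi_k=N_k^{2\eps b/(b+1)}$ and $S=\eta_n\tau_n/\pi_n\approx d^\gamma$. Then
\[
\theta_k\pi_{k+1}\asymp\pi_{k-1},\qquad D_k\pi_{k-1}\pi_k\asymp2^k,\qquad S\pi_{K-1}\approx d^\kappa,\qquad S\pi_{K-2}\approx d^{\omega+\kappa}.
\]
We claim that
\begin{align}
(\V_n/(m_kD_k))^{1/2}&\ll S\pi_{k-1}&&(n<k\le K),\label{e1}\\
\V_n/D_k&\ll S\pi_{k-1}&&(n<k\le K-1).\label{e2}
\end{align}
At $k=n+1$, \eqref{e1} is the last inequality in \eqref{scales}. It follows for larger $k$ because $\eps<1$ makes $m_kD_k\pi_{k-1}^2$ increasing. In \eqref{e2}, the ratio of the two sides is $\lesssim\V_n\pi_{K-1}/S\approx d^\kappa$. Together with \eqref{phi} and \eqref{sup}, these bounds give
\begin{equation}\label{e3}
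m_k^{-1}\sup_I|\log y_k|\ll S\pi_{k-1}\qquad(n<k\le K-1).
\end{equation}

Write $y_{k+1}^2/y_k-1=2u_{k+1}-u_k+R_k$, where $R_k=(y_{k+1}-y_k)^2/y_k$. Considering $y_k\ge\frac12$ and $y_k<\frac12$ separately, we find
\[
0\le R_k\le4u_k^2(1+y_{k+1}^2/y_k)+4u_{k+1}^2.
\]
By \eqref{diss} and \eqref{e2}, $\theta_k\int_IR_k\ll S\pi_{k-1}$ for $n<k\le K-3$.

Set $W_k=(-1)^{k-n}(S\pi_k)^{-1}\int_Iu_k$. Integrating \eqref{logy} over $I$ gives
\begin{equation}\label{W}
W_{k-1}\le C(W_k^++W_{k+1}^+)+o(1)\qquad(n<k\le K-2).
\end{equation}
Indeed, $R_k$ has a favorable sign when $k-n$ is even, and otherwise $k\le K-3$.

For $k=K$ we drop the positive term in \eqref{logy}. We bound $\log y_K(\tau_n)$ from above using \eqref{sup} at $n$, and $\log y_K(\tau_{n+1})$ from below using \eqref{sup} at $n+1$. This yields
\[
-\int_Iu_{K-1}\lesssim\theta_K+\Big(\frac{\V_n}{m_KD_K}\Big)^{1/2}+\frac{\V_{n+1}}{D_K}\ll S\pi_{K-1},
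\]
by \eqref{e1}, \eqref{sizes}, and $2b\gamma-1>\frac{b-1}{b+1}>\kappa$. Thus $W_{K-1}^+=o(1)$. On the other hand, $W_n\ge c>0$ by \eqref{signal}. Since $K-n$ is fixed, \eqref{W} forces $W_{K-2}\ge c'>0$. That is, $\int_Ip\ge c'S\pi_{K-2}$.

Finally, integrate \eqref{logy} with $k=K-1$ over the set $\{y_{K-1}<\frac12\}$. The derivative term integrates to the increment of $\min\{\log y_{K-1},-\log2\}$. By \eqref{diss}, \eqref{e2}, and \eqref{e3},
\[
\int_Ip\,\one_{\{y_{K-1}<1/2\}}\lesssim\frac{\theta_{K-1}\V_n}{D_K}+\frac{\sup_I|\log y_{K-1}|}{m_{K-1}}\ll S\pi_{K-2}.\qedhere
\]
\end{proof}

Heuristically $y_K^2$ is close to $p/\theta_{K-1}$. However, $y_K$ could concentrate in short spikes and so have a small integral. We rule this out with a Lyapunov function containing a cross term, as in the theory of hypocoercivity \cite{Vil}.

\begin{lem}\label{top}
We have $\int_Iy_K\ge3$.
\end{lem}

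\begin{proof}
Here $x_k$ denotes $\bar x_ky_k(s)$. Define
\begin{align*}
a&=x_{K-2}-\mu_{K-1}=m_{K-1}(p+\theta_{K-1}),&w&=x_{K-1}/\mu_K=z_{K-1}y_{K-1},\\
Y&=\delta_{K-1}x_K^2/\mu_K=m_{K-1}\theta_{K-1}z_{K-1}y_K^2,&Z&=\delta_{K-1}\delta_Kx_{K+1}^2/\mu_K.
\end{align*}
These satisfy
\[
\dot w=Y-aw,\qquad\dot Y=2\mu_K(1-w)Y+2x_KZ,\qquad\dot Z=2(\mu_{K+1}-x_K)Z+r.
\]
The remainder $r=2\delta_{K-1}\delta_K\delta_{K+1}x_{K+1}x_{K+2}^2/\mu_K$ lies in $[0,1]$ on $I$, by \eqref{sup} and the extinction of mode $K+2$.

\emph{The Lyapunov function.} Let $p_0=d^{\omega+2\kappa}$, so that $p_0\gg\theta_{K-1}$. Consider the times in $I$ at which $p_0\le p\le2$. At these times $1\le m_{K-1}p\le a\le\mu_K/3$. Put
\[
\zeta=w-1,\qquad v=\log(Y/a),\qquad\Phi=a(e^v-1-v),\qquad H=\mu_K\zeta^2+\Phi-\tfrac12a\zeta v+2Z.
\]
We claim that
\begin{equation}\label{cross}
a\zeta v\le\mu_K\zeta^2+\beta\Phi,\qquad\text{where }\beta=\tfrac34\text{ if }w\ge\tfrac12\text{, and }\beta=1\text{ otherwise.}
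\end{equation}
If $\zeta,v>0$, this follows from Young's inequality and $\Phi\ge av^2/2$. If $\zeta,v<0$, use
\[
a|v|\le\Phi+a\min\{1,|v|\},\qquad\Phi\ge\tfrac a3\min\{1,v^2\}.
\]
For $|\zeta|\le\frac12$, Young's inequality then gives $a\zeta v\le\frac12\Phi+\mu_K\zeta^2+\frac14\Phi$. For $\frac12<|\zeta|<1$, we get $a\zeta v\le\Phi+2a\zeta^2$. This proves \eqref{cross}.

It follows that $H\ge\frac12(\mu_K\zeta^2+\Phi)$ and $a|\zeta v|\le2H$. If $w\ge\frac12$, then $H-\frac12\Phi\ge\frac18\Phi$, and so $H-\frac12\Phi\ge\frac15H$.

Differentiating, we obtain
\begin{align*}
\dot H={}&-\mu_Ka\zeta^2-\tfrac a2v(Y-aw)-Z\Big[x_K\Big(2+\frac{(1+w)a}Y\Big)-4\mu_{K+1}\Big]\\
&+2r-\dot a\big(v+\tfrac12\zeta(v-1)\big).
\end{align*}
Now $v(Y-aw)\ge\Phi-a\zeta v$. Also
\[
x_K(2+a/Y)\ge2x_K\sqrt{2a/Y}\ge2\mu_{K+1}\sqrt{p/\theta_{K-1}}\ge6\mu_{K+1},
\]
so the square bracket is at least $2a$. Since $a|v|+a|\zeta|+a|\zeta v|\le C(a+H)$, we arrive at
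\[
\dot H\le-a\big(H-\tfrac12\Phi\big)+2+C(a+H)|\dot a|/a.
\]
Let $G=\log(1+H/a)$. By \eqref{sup}, $0\le G\le C\log N_K$. On the set $\mathcal B=\{y_{K-1}\ge\frac12,\ Y\le a/2\}$ we have $w\ge\frac12$ and $\Phi\ge a/6$. Hence
\begin{equation}\label{G}
\dot G\le-c\,m_{K-1}p\,\one_{\mathcal B}+2+C|\dot p|/p_0.
\end{equation}

\emph{The set $\mathcal B$ is negligible.} Take a Lipschitz cutoff $0\le\chi\le1$, supported in $[p_0,2]$ and equal to $1$ on $[2p_0,1]$, with $|\chi'|\le1/p_0$. Integrating the derivative of $\chi(p)G$ and using \eqref{G},
\[
m_{K-1}\int_I\chi(p)p\,\one_{\mathcal B}\lesssim1+p_0^{-1}\int_I|\dot p|\one_{\{p\le2\}}.
\]
By \eqref{y}, \eqref{diss}, and \eqref{sizes},
\[
\int_I|\dot p|\one_{\{p\le2\}}\lesssim m_{K-2}\Big[\Big(\frac{\V_n}{D_{K-2}}\Big)^{1/2}+\theta_{K-2}\Big(1+\frac{\V_n}{D_K}\Big)\Big]\lesssim m_{K-2}\,d^\psi,
\]
where $\psi=\frac{b-1}{b^2}-\frac{b-1}{b+1}$. Indeed, both exponents $\gamma-\frac1{2b^2}$ and $\frac{b-1}{b^2}+2\gamma-1$ are at least $\psi+\kappa$. Since $1/\eps>b$, we have $m_{K-1}^{-1}\lesssim d$ and $m_{K-2}/m_{K-1}\lesssim d^{(b-1)/b}$. Because $\frac{b-1}b+\psi-2\omega=\frac{b-1}{b^2(b+1)}$, we get
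\[
\int_I\chi(p)p\,\one_{\mathcal B}\lesssim d+d^{\,\omega+\frac{b-1}{b^2(b+1)}-2\kappa}\ll Q.
\]

\emph{Conclusion.} By \eqref{diss}, $\int_Ip^2\lesssim\V_n/D_{K-1}\approx d^{\omega+2\kappa}$. Therefore
\[
\int_I(1-\chi(p))p^+\le2p_0+\int_Ip^2\ll Q.
\]
Lemma \ref{transmit} now gives $\int_{\mathcal G}p\ge Q/2$, where $\mathcal G=I\cap\{p_0\le p\le2,\ Y>a/2\}$. On $\mathcal G$ we have $y_K^2\ge p/(4\theta_{K-1})\ge p^2/(8\theta_{K-1})$. Thus
\[
\int_Iy_K\ge cQ\,\theta_{K-1}^{-1/2}\approx d^{\,\kappa-\frac{(b-1)^2}{2b(b+1)}}.
\]
The exponent is negative, so the right side tends to infinity with $n$.
\end{proof}

\subsection{Unforced blow-up}\label{s34}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Suppose that $K+1\le L$ and that all modes $k\ge K+2$ are extinct. By \eqref{y},
\[
\dot y_{K+1}\le m_{K+1}(1-y_K)y_{K+1}+m_{K+1}y_{K+2}^2.
\]
By \eqref{sup}, $y_{K+1}(\tau_{n+1})\le N_K^C$. For $s\in[\tau_n,1]$, Lemma \ref{top} therefore gives
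\[
y_{K+1}(s)\le N_K^Ce^{-2m_{K+1}}+m_{K+1}e^{m_{K+1}-2m_{K+2}}\le e^{-m_{K+1}}.
\]
So mode $K+1$ is extinct. By induction from $n=L-\ell-1$ down to $n_0$, every mode $k>n_0+\ell$ is extinct.

Let $T=\tau_{n_0}$. Each $y_k$ is bounded on $[0,T]$ uniformly in $L$. For $k\le n_0+\ell$ this is Lemma \ref{entropy} at $n_0$. For larger $k$, use Lemma \ref{entropy} at $n=k-\ell-1$ on $[0,\tau_n]$, and extinction afterwards.

By Arzel\`a--Ascoli, a subsequence converges as $L\to\infty$ to a solution of the full system \eqref{y}. The limit is positive, since $\dot y_k\ge-m_ky_{k-1}y_k$. It satisfies $y_k(0)=1+c_k$, and $y_k\le e^{-m_k}$ on $[\tau_{k-\ell-1},T]$ for large $k$.

Hence $X_k(t)=N_k^{-\alpha}\bar x_ky_k(-t)$ solves \eqref{model} with $f=0$, and is continuous from $[-T,0)$ into every $\C^s$. As $t\to0$, each $X_k(t)$ tends to $N_k^{-\alpha}\bar x_k(1+c_k)\asymp N_k^{2b-\alpha}$. So $X$ is unbounded in $\C^s$ for every $s>\alpha-2b$. Translating time by $T$ completes the proof.
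\end{proof}

\subsection{Blow-up with geometric frequencies}

\begin{proof}[Proof of Theorem \ref{thmB}]
We return to forward time. Let $q=\lambda^{6-2\alpha}\le\frac1{10}$ and $x_k=\mu_{k+1}y_k$. Any smooth family $(y_k)$ solves \eqref{x} with the force $f_k=N_k^{-\alpha}\mu_{k+1}R_k[y]$, where
\[
R_k[y]=y_k'-\mu_k\big[(y_{k-1}-1)y_k-qy_{k+1}^2\big].
\]
Let $\bar y=1/(1-q)$. For now we use the convention $y_{-1}=\bar y$, under which the constant sequence $\bar y$ has zero residual. Our family will have $y_0\equiv\bar y$, so restoring $y_{-1}=0$ only adds a constant to $f_0$.

\emph{Switching on one mode.} For large $K$, put
\[
t_K=-\frac1K,\qquad S_K(t)=\frac1{1+e^{-K^4(t-t_K)}},\qquad r_K=1+\frac{(K+1)^4}{\mu_{K+1}},\qquad j_K=\lfloor\sqrt K\rfloor.
\]
Define $y^K$ as follows. Set $y_k^K=0$ for $k>K$ and $y_k^K=\bar y$ for $k<j_K$. Set
\[
y_K^K=r_KS_K,\qquad y_{K-1}^K=1+K^4\mu_K^{-1}(1-S_K).
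\]
Determine the remaining components by
\begin{equation}\label{flat}
y_{k-1}=1+q\frac{y_{k+1}^2}{y_k}+\frac1{\mu_k}\frac{y_k'}{y_k}\qquad(j_K<k<K).
\end{equation}
Then $R_k[y^K]=0$ unless $k\in\{j_K-1,j_K\}$.

For a real interval $J$, let $\|\cdot\|_k$ be the supremum over the complex neighborhood of $J$ of radius $k(K+1)^{-5}$. For $k\le K+1$, the functions $S_K$, $1-S_K$, $S_{K+1}$, and $1-S_{K+1}$ are holomorphic there and bounded by $1$. Cauchy's estimate gives $\|g'\|_{k-1}\le(K+1)^5\|g\|_k$, and $(K+1)^5/\mu_k=o(1)$ uniformly for $k\ge j_K$.

On $\{|A|\le\frac54,\ |B-1|\le\frac14\}$, the function $qA^2/B$ is bounded by $\frac{25}{12}q<\frac14$. The moduli of its two partial derivatives sum to at most $\frac{55}9q<\frac23$. By downward induction, $\|y_k^K-1\|_k\le\frac14$ for $j_K\le k<K$. Likewise, the difference $\Delta$ of two solutions of \eqref{flat} with these bounds obeys
\begin{equation}\label{contract}
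\|\Delta_{k-1}\|_{k-1}\le\tfrac23\max\{\|\Delta_k\|_k,\|\Delta_{k+1}\|_{k+1}\}.
\end{equation}
Comparing $y^K$ with the constant solution $\bar y$, with $J=\mathbb R$, gives
\begin{equation}\label{low}
\|y_k^K-\bar y\|_k\le e^{-cK}\qquad(k\le j_K+2).
\end{equation}

\emph{Gluing.} Let $J_K$ be the middle third of $[t_K,t_{K+1}]$, and let $\Delta=y^{K+1}-y^K$. Take $J=J_K$. In the corresponding neighborhoods, $|1-S_K|+|S_{K+1}|\le e^{-cK^2}$. We have
\[
\Delta_{K+1}=r_{K+1}S_{K+1},\qquad\Delta_K=r_K(1-S_K)-(r_K-1)S_{K+1},
\]
and both $y_{K-1}^K$ and $y_{K-1}^{K+1}$ are $1+O(e^{-cK^2})$. By \eqref{contract}, $\|\Delta_k\|_k\le Ce^{-cK^2}$ for $j_{K+1}\le k\le K+1$. For smaller $k$ we use \eqref{low}.

Define $y=y^K$ between $J_{K-1}$ and $J_K$. On $J_K$ define $y=y^K+\chi_K\Delta$, where $\chi_K$ is a rescaled smooth step from $0$ to $1$. For $t\in[t_K,t_{K+1}]$ we have $R_k[y]=0$ when $k>K+1$. For the other $k$ and every $i\ge0$, Cauchy's estimate gives
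\[
|\partial_t^iR_k[y]|\le C_iK^{C(i+1)}(1+\mu_k)\times\begin{cases}e^{-cK},&k\le\sqrt K+3,\\e^{-cK^2},&\sqrt K+3<k\le K+1.\end{cases}
\]
In the first case any fixed power of $N_k$ is $e^{O(\sqrt K)}$, and in the second it is $e^{O(K)}$. So, apart from the constant in $f_0$, the force and all its time derivatives tend to zero in every $\C^s$ as $t\to0$. Hence the force extends smoothly to $t\ge0$.

Start at time $t_{K_0}$ with $K_0$ large. Multiply $y$ by a smooth cutoff that vanishes near $t_{K_0}$ and equals $1$ after $t_{K_0+1}$. This makes the data zero and alters the force, smoothly, in only finitely many modes. Finally, $|y_k|\le\frac54$ throughout, and each $y_k$ equals $\bar y$ for $t$ close to $0$. Since $X_k=\nu\lambda^2N_k^{2-\alpha}y_k$, the theorem follows.
\end{proof}

\section{Proof of the regularity theorem}\label{s4}

Let $N_k=\lambda^k$ and $\Lambda=\lambda^\alpha$, and suppose that $T_*<\infty$. Constants may depend on the solution and the force.

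\subsection{Bounding the amplification}

Let $J\subset[0,T_*)$ be a compact interval. Call $(K,J)$ \emph{admissible} if $|x_{K+1}|\le1$ on $J$, and no mode $1\le k\le K$ passes from a value $\le0$ to a later value $\ge1$ within $J$. Subintervals inherit this property. Put $h=N_K^{-\alpha}$. For a number $M\ge h$ and $k\le K+1$, define
\[
\rho_k=\Big(h^2+\sum_{l=k}^KX_l^2\Big)^{1/2},\qquad\Omega_k=\min\{\rho_k,M\}^2.
\]
The next lemma bounds the time integral of a mode by differentiating a ratio of neighboring amplitudes. It is related to the angle estimate of \cite[Lemma 2.4]{DY}, but does not prescribe any signs.

\begin{lem}\label{action}
If $(K,J)$ is admissible, $K$ is large, and $0\le i\le K/2$, then
\[
\int_JN_{K-i}^\alpha\rho_{K-i}\Omega_{K-i}\le C\Lambda^{2i}M^2K+C\sum_{l=0}^K\Lambda^{-2(l-i)_+}\mu_{K-l}\int_J\Omega_{K-l},
\]
with $C$ independent of $K,J,M,i$. In particular, taking $M=h$,
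\begin{equation}\label{L1}
\int_J|x_{K-i}|\le\int_JN_{K-i}^\alpha\rho_{K-i}\le C\Lambda^{2i}(K+\mu_K|J|).
\end{equation}
\end{lem}

\begin{proof}
Define
\[
H_k=\int_JN_k^\alpha\rho_k\Omega_k,\qquad\Theta_k=M^2K+\sum_{l=k}^K\mu_l\int_J\Omega_l.
\]
Fix $K/2\le k\le K$, and let $w=X_k/\rho_k$ and $a=X_{k-1}/\rho_k$. Smoothness of the force gives $\sum_{l\ge k-1}|f_l|\le Ch$. Also $|X_{K+1}|\le h$. Therefore
\begin{align}
(\log\rho_k)'&=x_{k-1}w^2+O(B),\qquad B=1+\rho_k^{-2}\sum_{l=k}^K\mu_lX_l^2,\label{rho}\\
a'&=\big(x_{k-2}-\mu_{k-1}-(\log\rho_k)'\big)a-N_{k-1}^\alpha\rho_kw^2+O(1).\label{a}
\end{align}

Since $\Omega_kX_l^2/\rho_k^2\le\Omega_l$, we have $\int_J\Omega_kB\le C\Theta_k$. Moreover, $\Omega_k(\log\rho_k)'$ is the derivative of $\int_h^{\rho_k}\min\{r,M\}^2\,dr/r$, which lies in $[0,CM^2K]$ by the energy bound. By admissibility, $J$ splits into two intervals, with $x_{k-1}>0$ on the first and $x_{k-1}<1$ on the second. Integrating \eqref{rho} against $\Omega_k$ on each gives
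\begin{equation}\label{tv}
\int_J\Omega_k\big(|x_{k-1}|w^2+|(\log\rho_k)'|\big)\le C\Theta_k.
\end{equation}

Let $\eps\in(0,1)$, and let $F$ be the truncation of $a$ to $[-\eps,\eps]$. Where $|a|<\eps$, we use \eqref{a}. Elsewhere $N_{k-1}^\alpha\rho_k\le|x_{k-1}|/\eps$. Thus, almost everywhere,
\[
N_{k-1}^\alpha\rho_kw^2\le-F'+\eps|x_{k-2}|+\eps^{-1}|x_{k-1}|w^2+|(\log\rho_k)'|+\mu_k+C.
\]
Multiply by $\Omega_k$ and integrate, moving the derivative from $F$ to $\Omega_k$. Using $|\Omega_k'|\le2\Omega_k|(\log\rho_k)'|$, $\Omega_k\le\Omega_{k-2}$, and \eqref{tv}, we find
\[
\int_JN_k^\alpha\rho_kw^2\Omega_k\le C\eps H_{k-2}+C_\eps\Theta_k.
\]
Fix $\eta>0$ so small that $c:=\Lambda^{-1}(1-\eta)^{-3/2}<1$. Where $w^2\le\eta$, we have $\rho_k^2\le\rho_{k+1}^2/(1-\eta)$. Hence
\begin{equation}\label{rec}
H_k\le cH_{k+1}+C\eps H_{k-2}+C_\eps\Theta_k.
\end{equation}

We also have $H_{K+1}\le CM^2$, and $H_k\le CM^2\Lambda^K$ for all $k\le K$. Let $\mathcal H$ be the maximum of $\Lambda^{-2(j-i)_+}H_{K-j}$ over $0\le j\le K/2$. Then \eqref{rec} gives
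\[
\mathcal H\le(c+C\eps\Lambda^4)\mathcal H+C\Lambda^{2i}M^2+C_\eps\max_j\Lambda^{-2(j-i)_+}\Theta_{K-j}.
\]
Choosing $\eps$ small proves the lemma, since $H_{K-i}\le\mathcal H$.
\end{proof}

Fix $P\ge1$. An \emph{ascent} of a mode $k\ge1$ is an interval on which $x_k$ goes from $N_k^{-P}$ to $1$ while staying between these values. Given $t_0<T_*$, smoothness on $[0,t_0]$ and \eqref{crit} show that infinitely many modes have an ascent in $[t_0,T_*)$. Let $K+1$ be the least such mode, and let $J$ be one of its ascents.

By minimality, $(K,J)$ is admissible. Since each mode is Lipschitz, $K\to\infty$ as $t_0\to T_*$. For large $K$ we have $(\log x_{K+1})'\le x_K-\mu_{K+1}+1$ on $J$. So for every $P$ there are admissible pairs with $K$ arbitrarily large and
\begin{equation}\label{need}
\int_J(x_K-\mu_{K+1})\ge PK\log\lambda-T_*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}(2) and (3)]
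If $\nu=0$, then \eqref{need} contradicts \eqref{L1} for large $P$.

Now let $\nu>0$ and $f=0$, and fix $t_0<T_*$. By \eqref{crit}, there are arbitrarily large $K$ such that $x_{K+1}$ reaches $1$, for the first time at some $t_1>t_0$. By the sign property in \S\ref{s2}, $(K,[t_0,t_1])$ is admissible. Then \eqref{sign} and \eqref{L1} give
\[
\mu_{K+1}t_0\le\int_0^{t_1}x_K\le t_0+C\big(K+\mu_K(T_*-t_0)\big).
\]
This is false if $t_0$ is close to $T_*$ and $K$ is large.
\end{proof}

\subsection{The forced viscous case}

Here $\nu>0$ and $q=\lambda^{6-2\alpha}\ge1$. We will extract a stationary process from \eqref{need} by Krylov--Bogolyubov averaging, and contradict the following Liouville theorem. The index $i$ counts modes downward from the leading one.

\begin{lem}\label{liouville}
Let $q\ge1$. There is no stationary process $(y_i(s))_{i\ge0,\,s\in\mathbb R}$ of nonnegative solutions of
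\begin{equation}\label{limit}
\dot y_i=\lambda^{-2i}\big[(y_{i+1}-1)y_i-qy_{i-1}^2\big],\qquad y_{-1}=0,
\end{equation}
such that $\E y_0\ge1$ and $\E y_i^3\le Cq^i(1+i)^3$ for all $i$.
\end{lem}

\begin{proof}
The event $\{y_0>0\}$ is invariant under time shifts, and conditioning on it preserves the hypotheses. Then every $y_i$ is positive. Indeed, $y_{i-1}>0$ and $y_i=0$ would give $\dot y_i<0$.

Put $s_i=(\E y_i^2)^{1/2}$ and $F_i=\E y_{i+1}y_i^2$, with $F_{-1}=0$. The derivatives of $y_i^2$ and of $\log(y_i+\eta)$ have mean zero. Letting $\eta\to0$, we obtain
\[
F_i=s_i^2+qF_{i-1},\qquad\E y_{i+1}=1+q\,\E(y_{i-1}^2/y_i).
\]
By Cauchy--Schwarz, $s_1\ge1$, and $s_{i+1}\ge1+qs_{i-1}^4/F_{i-1}$ for $i\ge1$.

Set $e_i=s_{i+1}s_i^2-F_i$. Then $e_0\ge0$, and
\[
s_{i+1}s_i^2\ge s_i^2+q\frac{(F_{i-1}+e_{i-1})^2}{F_{i-1}}\ge F_i+2qe_{i-1}.
\]
Thus $e_i\ge2qe_{i-1}$. Since $e_i\le Cq^i(1+i)^3$, every $e_i$ vanishes. Consequently
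\[
s_0\ge1,\qquad s_1=1,\qquad s_{i+1}=1+qs_{i-1}^2/s_i.
\]
Let $d_j=s_{2j}/s_{2j+1}$. Then $s_{2j+2}=1+qd_j^2s_{2j+1}$, and so $s_{2j+3}<1+s_{2j+1}/d_j^2$. If $d_j\ge1$, then because $s_{2j+1}\ge1$,
\[
d_{j+1}>\frac{1+d_j^2s_{2j+1}}{1+s_{2j+1}}\ge\frac{1+d_j^2}2\ge d_j.
\]
As $d_0\ge1$, we get $d_j\ge d_1>1$ for $j\ge1$, and hence $s_{2j+2}\ge qd_1s_{2j}$. This contradicts $s_{2j}\le Cq^{2j/3}(1+j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
\emph{Positivity.} Fix $m$, and take an admissible pair satisfying \eqref{need}. Suppose one of $x_{K-m},\dots,x_K$ is nonpositive somewhere in $J$. Let $t_1$ be the first such time and $k-1$ the mode in question. Then $x_{k-1}<1$ on the rest of $J$.

If $k=K+1$, then $x_K<1$ after $t_1$. Otherwise $e=(\sum_{l=k}^KX_l^2)^{1/2}$ obeys $e'\le-(\mu_k-1)e+Ch$ after $t_1$. So $|x_K|\le1$ once a further time $C_mK/\mu_K$ has passed. In either case, \eqref{L1} shows that the part of $J$ after $t_1$ contributes at most $C_mK$ to the integral in \eqref{need}. Here $C_m$ does not depend on $P$.

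We discard that part of $J$, and choose $P$ and then $K$ large in terms of $m$. This gives a sequence of admissible pairs, indexed by $m$, with $K\to\infty$ and
\begin{equation}\label{seq}
x_{K-m},\dots,x_K\ge0\ \text{ on }J,\qquad\int_J(x_K-\mu_{K+1})\ge mK.
\end{equation}
By \eqref{L1}, $\mu_K|J|/K\to\infty$.

\emph{Moments.} Let $\langle\cdot\rangle$ denote the average over $J$, and put $r_i=N_K^\alpha\rho_{K-i}/\mu_{K+1}$. For fixed $R\ge1$, set
\[
A_i=\limsup_{m\to\infty}\Lambda^{-i}\big\langle r_i\min\{r_i,R\}^2\big\rangle.
\]
Lemma \ref{action} with $M=R\mu_{K+1}h$ gives
\[
A_i\le C\sum_{l\ge0}\Lambda^{-2(l-i)_+}\lambda^{-2l}\limsup_{m\to\infty}\big\langle\min\{r_l,R\}^2\big\rangle.
\]
In particular, $A_i\le CR^2$. Since $\alpha\le3$, we have $\lambda^{-2l}\Lambda^{2l/3}\le1$. H\"older's inequality therefore yields $A_i\le C\sum_l\Lambda^{-2(l-i)_+}A_l^{2/3}$. The finite number $A=\sup_iA_i(1+i)^{-3}$ thus satisfies $A\le CA^{2/3}$. Hence
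\begin{equation}\label{mom}
A_i\le C(1+i)^3,\qquad\text{with $C$ independent of $R$.}
\end{equation}

\emph{The limit.} Choose $t$ uniformly at random in $J$, and put
\[
y_i(s)=x_{K-i}(t+s/\mu_K)/\mu_{K-i+1},
\]
extended by constants once $t+s/\mu_K$ leaves $J$. Since $\mu_K|J|\to\infty$, the extension affects a given bounded range of $s$ with probability tending to zero. Off that event, each $y_i$ solves \eqref{limit} up to an error tending to zero, and $|y_i|\le\Lambda^{-i}\lambda^{2i}r_i$.

For $i<m$, \eqref{rho} and \eqref{seq} give $(\log\rho_{K-i})'\ge-C\mu_K$. So the supremum of $r_i$ over $|s|\le n$ is at most $C_n$ times its integral over $n\le s\le n+1$. That integral has bounded mean by \eqref{L1}. The equations then give equicontinuity, so the laws are tight in $C(\mathbb R)^{\mathbb N}$.

Any limit is a stationary process of nonnegative solutions of \eqref{limit}. Letting $R\to\infty$ in \eqref{mom} gives $\E y_i^3\le Cq^i(1+i)^3$. Also by \eqref{mom}, $\limsup_m\langle r_0\one_{\{r_0\ge R\}}\rangle\le CR^{-2}$. So the inequality $\langle x_K\rangle\ge\mu_{K+1}$ from \eqref{seq} passes to the limit, and $\E y_0\ge1$. This contradicts Lemma \ref{liouville}.
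\end{proof}

\section{Prospects}\label{s5}

The thresholds in $\alpha$ are sharp, but the dependence on the frequencies is not fully settled. Theorem \ref{thmA} leaves open the pairs with $\alpha\ge2b+1+\frac1{2b-1}$, which arise only for $\alpha>4$. We expect blow-up there as well. For $\alpha>3$, we have not decided the forced classical model when $\lambda^{2\alpha-6}<10$. In the three-dimensional range, it would be interesting to find the slowest growth of $N_k$, between geometric and doubly exponential, that allows forced blow-up.

We make no claim about the PDE. For the embedding program discussed in \cite{Tao,Pal}, the results indicate that a three-dimensional construction based on Obukhov interactions alone needs both widening gaps between frequencies and a source that seeds the high modes. The model of \cite{CDP} supplies such a source through the nonlinearity.

\end{document}
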